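\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}
\title{Optimal stability of the free boundary in local and nonlocal obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the obstacle problem in $\R^n$, $n\ge2$, for a family of obstacles $h(t,x)$ of class $C^{k+1,\alpha}$, $k\ge1$, whose free boundary is regular at $t=0$. We prove that the free boundary is of class $C^{k,\alpha}$ jointly in $t$ and $x$. This answers a question of Serfaty and Serra, who had obtained two derivatives in $t$.

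We also treat the two other classes of operators about which they asked. The same statement holds for smooth convex fully nonlinear operators. For $\Ds$, obstacles of class $C^{\theta+s}$ give free boundaries that are jointly $C^\theta$, for all $\theta>1$ with $\theta,\theta\pm s\notin\mathbb Z$. In each case the exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation of the problem}
Suppose that the obstacle in an obstacle problem depends on a parameter $t$. How much of the regularity of $h(t,x)$ is inherited by the free boundary $\Gamma^t$? For fixed $t$ the answer is classical: near regular points, a $C^{k+1,\alpha}$ obstacle has a $C^{k,\alpha}$ free boundary \cite{Ca,KN}. In the variable $t$ there is no ellipticity to exploit. Schaeffer \cite{Sc} proved a stability theorem by the Nash--Moser method, and Blank \cite{Bl} a linear bound for the Hausdorff distance; see also \cite{BL}.

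The closest result to ours is that of Serfaty and Serra \cite{SS}. For $h\in C^{k+1,\alpha}$ they construct diffeomorphisms $\Psi^t\in C^{k,\alpha}$ carrying $\Gamma^0$ to $\Gamma^t$, with $\dot\Psi^t\in C^{k-1,\alpha}$ and, if $k\ge2$, $\ddot\Psi^t\in C^{k-2,\alpha}$. They ask whether $\Psi$ can be taken $C^{k,\alpha}$ jointly in $(t,x)$, and whether their theorem has counterparts for fully nonlinear operators and fractional Laplacians.

We answer both questions affirmatively. For the fractional Laplacian, the regularity of $\Gamma^t$ at fixed $t$ was studied in \cite{CSS,CDS,JN}, and Abatangelo and Ros-Oton \cite{AR} obtained the exponent $\theta$ when $\theta>2$. We know of no earlier result of this order in the parameter.

These questions arise for Coulomb and Riesz gases \cite{LS,PS}, where the contact set is the support of an equilibrium measure and $t$ perturbs the external field. They also arise in Hele-Shaw flow; see \cite{CKM} for recent work on its space-time regularity in the presence of singular points.

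\subsection{Setting of the study}
Let $n\ge2$, and let $t$ range over the unit ball $I_1$ of $\R^p$, $p\ge1$. We consider the problems
\begin{align}
\min\{-\Delta u^t,\,u^t-h^t\}&=0\ \text{ in }\R^n, &u^t&\to c^t\ \text{ at infinity},\tag{L}\\
\min\{-F(D^2u^t),\,u^t-h^t\}&=0\ \text{ in }D, &u^t&=c^t\ \text{ on }\partial D,\tag{F}\\
\min\{\Ds u^t,\,u^t-h^t\}&=0\ \text{ in }\R^n, &u^t&\to c^t\ \text{ at infinity},\tag{S}
\end{align}
with continuous obstacles. In (L) with $n=2$, the \emph{planar case}, the condition at infinity is instead $u^t/(-\log|x|)\to c^t>0$. We put $\ell(x)=\log(2+|x|)$ in the planar case and $\ell=1$ otherwise. In (F), $D$ is a smooth bounded domain, and $F$ is smooth, uniformly elliptic, convex or concave, with $F(0)=0$. In (L) and (S) we put $D=B_{2R}$. In (S) we have $0<s<1$, and in (L) and (F) we put $s=1$. Throughout,
\[
\theta>1,\qquad \theta,\ \theta\pm s\notin\mathbb Z,\qquad \beta:=\theta-1,
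\]
and $C^{k+\alpha}$ means $C^{k,\alpha}$. We write
\[
w^t=u^t-h^t,\quad K^t=\{w^t=0\},\quad \Omega^t=\{w^t>0\},\quad \Gamma^t=\partial K^t,\quad d_t=\min\{1,\dist(\cdot,K^t)\}.
\]
For some $M,R,\rho>0$ we assume the following.
\begin{itemize}
\item[(H1)] $\|h\|_{C^{\theta+s}(I_1\times D)}+\|c\|_{C^\theta(I_1)}\le M$.
\item[(H2)] In (L) and (S), $w^0\ge\rho\ell$ and $|h^t-h^0|\le M|t|\ell$ outside $B_R$. In (F), $h^0<c^0$ on $\partial D$.
\item[(H3)] $K^0\neq\emptyset$ and the obstacle is active. This means $\Delta h^0\le-\rho$, resp.\ $F(D^2h^0)\le-\rho$, on $K^0$. In (S) it means $\Ds u^0>0$ in the interior of $K^0$.
\item[(H4)] Every $x_0\in\Gamma^0$ is regular: for some $\kappa>0$ and some unit vector $\nu$,
\begin{equation}\label{reg}
w^0(x)=\kappa\,((x-x_0)\cdot\nu)_+^{1+s}+o(|x-x_0|^{1+s}).
\end{equation}
\end{itemize}
At regular points of $\Gamma^t$ we denote these quantities by $\kappa^t$ and $\nu^t$. Positive constants $C,c_1,t_\circ$ depend only on the operator, on the data at $t=0$, and on $n,p,\theta,D,M,\rho$. We write $I=\{|t|<t_\circ\}$, $\partial_i=\partial/\partial t_i$, and $\mathcal O=\{(t,x)\in I\times D:x\in\Omega^t\}$.

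\subsection{Main results}

\begin{theorem}\label{T1}
Let $k\ge1$ and $\alpha\in(0,1)$. Let $u^t$ solve {\rm(L)} or {\rm(F)}, and assume {\rm(H1)--(H4)} with $\theta=k+\alpha$. Then there are $t_\circ>0$ and diffeomorphisms $\Psi^t$ of $\R^n$, $t\in I$, equal to the identity for $t=0$ and outside the $\rho$-neighborhood of $\Gamma^0$, such that
\[
\Psi^t(\Omega^0)=\Omega^t,\qquad\Psi^t(\Gamma^0)=\Gamma^t,\qquad
\|\Psi-\mathrm{id}\|_{C^{k,\alpha}(I\times\R^n)}\le C.
\]
If $c\in C^{k+1,\alpha}$, then also $u\in C^{k+1,\alpha}(\overline{\mathcal O})$.

In {\rm(L)}, if $\Gamma^0$ has tangent balls of radius $\rho$ on both sides and $w^0\ge\rho d_0^2$ in $D$, then $t_\circ$ and $C$ depend only on $n,p,k,\alpha,R,M,\rho$.
\end{theorem}

The proof gives $\Psi^t=\widehat\Psi(t,c^t,\cdot)$, where $\widehat\Psi$ is jointly $C^{k,\alpha}$. So it also recovers the bounds of \cite{SS} on $\dot\Psi$ and $\ddot\Psi$ when $c$ is only $C^2$.

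\begin{theorem}\label{T2}
Let $u^t$ solve {\rm(S)} and assume {\rm(H1)--(H4)}. Then there are diffeomorphisms $\Psi^t$ with the same mapping properties as in Theorem \ref{T1}, and with
\[
\|\Psi-\mathrm{id}\|_{C^{\theta}(I\times\R^n)}\le C.
\]
The derivative $\partial_iu^t$ is the $s$-harmonic function in $\Omega^t$ that equals $\partial_ih^t$ on $K^t$ and $\partial_ic^t$ at infinity. The normal velocity at $x\in\Gamma^t$ is
\begin{equation}\label{vel}
\big(\partial_i\Psi^t\circ(\Psi^t)^{-1}\big)\cdot\nu^t
=-\frac1{(1+s)\kappa^t}\lim_{r\downarrow0}\frac{\partial_iw^t(x+r\nu^t)}{r^s}.
\end{equation}
\end{theorem}

Formula \eqref{vel} also holds for (L) and (F). For (L) it is the formula of \cite{SS}. The exponents are optimal, even if one starts from a smooth obstacle.

\begin{proposition}\label{sharp}
In each of the three problems, let $h^0,c^0$ be any initial data as above. There is a one-parameter family satisfying {\rm(H1)--(H4)}, with $c^t\equiv c^0$ and $h^t=h^0$ for $t\le0$, such that
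\[
d_{\rm Hausdorff}(\Gamma^t,\Gamma^0)\ge c_1t^\theta\qquad\text{for small }t>0 .
\]
In particular, if $h^0$ is smooth, $\Psi$ cannot be chosen in $C^{\theta'}$ for any $\theta'>\theta$.
\end{proposition}

Section \ref{S6} also shows that $c\in C^{k,\alpha}$ is necessary in Theorem \ref{T1}, and that (H4) cannot be replaced by a local assumption.

\subsection{Open questions}
When $\theta\notin\mathbb Z$ but $\theta+s$ or $\theta-s$ is an integer, Theorem \ref{T2} gives every exponent below $\theta$, but not $\theta$ itself. We inherit this restriction from the estimates at fixed $t$ in \cite{AR}. We also leave open the case of general stable operators.

\subsection{Structure of the proof and organisation of the paper}
Section \ref{S2} collects estimates in $x$ that are uniform in $t$, and writes $\Gamma^t$ as the graph of a function $\eta^t$. In Section \ref{S3} we express $\partial_t\eta$ through a linear Dirichlet problem in $\Omega^t$. We regard this as an evolution equation of order one, and use it to exchange derivatives in $x$ for derivatives in $t$. A similar exchange is known for the Euler equations \cite{Is,CD}.

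For local operators (Section \ref{S4}) we identify the boundary values of all the derivatives $\partial_t^ju$ with $j\le k+1$. For $\Ds$ these derivatives are unbounded once $j\ge2$. In Section \ref{S5} we therefore take finite differences on a fixed domain, in a norm weaker than $C^s$. Interpolation then bounds the norm of $\eta$ by a power less than one of itself. The main results are proved in Section \ref{S6}, and the estimates at fixed $t$ in Appendix \ref{app}.

\section{Preliminaries}\label{S2}

\subsection{Known results}
Let $U$ be an open set with compact $C^\theta$ boundary, and let $d=\min\{1,\dist(\cdot,\partial U)\}$. Let $\varrho\in C^\theta(\overline U)\cap C^\infty(U)$ be a regularized distance, so that $\varrho\asymp d$ and $|D^l\varrho|\le C_ld^{\theta-l}$ for $l>\theta$. Constants below depend on $U$ through the size and the H\"older norm of its boundary.

For $b\notin\mathbb Z$ we write $f\in\mathcal S^b(U)$ if
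\[
|D^lf|\le C_l(1+d^{\,b-l})\quad\text{in }U\text{ for all }l\ge0 .
\]
If $b>0$, this implies $f\in C^b(\overline U)$. It is equivalent to the finiteness, for all large $a$, of
\[
\|f\|_{a;b}:=\sup_{0<r<1}r^{a-b}\|f\|_{C^a(U\cap\{d>r\})}.
\]

\begin{theorem}[{\cite[Theorem 6.1]{GH}}]\label{GH}
Let $U$ be bounded, and let $a\ge\theta+1$ and $0<b\le\theta$ be non-integers. Let $A(x)$ be uniformly elliptic with $\|A\|_{a-2;\theta-1}\le C$. Then the problem $A:D^2v=f$ in $U$, $v=g$ on $\partial U$, has a unique solution, and
\[
\|v\|_{a;b}\le C\big(\|f\|_{a-2;b-2}+\|g\|_{C^b(\partial U)}\big).
\]
\end{theorem}

In exterior domains we use this only for bounded harmonic functions. For these, one applies it in a large ball and uses interior estimates outside.

\begin{theorem}[{\cite[Propositions 3.1, 3.2]{RS}, \cite[Theorems 1.3, 1.4]{AR}}]\label{AR}
Let $0<s<1$ and $b>0$, with $b,b\pm s\notin\mathbb Z$. Let $|v|\le1$, $v=0$ outside $U$, and $\Ds v=f$ in $U$. Assume $|f|\le d^{\,b-s}$ if $b<s$, and $\|f\|_{C^{b-s}(\overline U)}\le1$ if $b>s$.

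{\rm(i)} Let $\partial U\in C^{b+1}$. Then $\|v\|_{C^s}\le C$. For each $x_0\in\partial U$ there is a polynomial $q$ of degree less than $b$, with bounded coefficients, such that $|v-q\varrho^s|\le C|x-x_0|^{b+s}$ in $U\cap B_1(x_0)$.

{\rm(ii)} Let $b>1$ and $\partial U\in C^b$. If $v_1,v_2$ are two such functions and $v_2\ge c_1d^s$ in $U\cap B_r(x_0)$, then $\|v_1/v_2\|_{C^b(\overline U\cap B_{r/2}(x_0))}\le C(r,c_1)$.
\end{theorem}

We use three more elementary facts. First, if $\|g\|_{C^b(\R^n)}\le1$ and $0<b<2$, mollification at scale $\varrho$ gives a function $\tilde g$, equal to $g$ outside $U$, such that in $U$
\begin{equation}\label{moll}
|\tilde g-g|\le Cd^{\,b},\qquad|D^2\tilde g|\le Cd^{\,b-2},\qquad|\Ds\tilde g|\le Cd^{\,b-2s}\ \text{ if }b<2s<2 .
\end{equation}
For the last bound, split the integral at radius $d/2$.

Second, fix an integer $m>\theta+1$ and put $\delta_\tau f^t=f^{t+\tau}-f^t$. For $f$ on $I$ with values in a Banach space $X$, and $0<\mu\le\theta$, let
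\[
[f]_{\mu;X}:=\sup_t\|f^t\|_X+\sup_{t,\,t+m\tau\in I}|\tau|^{-\mu}\|\delta_\tau^mf^t\|_X .
\]
For $\mu\notin\mathbb Z$ this is equivalent to the norm of $C^\mu(I;X)$. By Marchaud's inequality, replacing $m$ by $m+1$ gives an equivalent norm, uniformly in $\mu$. Hence
\begin{equation}\label{march}
[f]_{1+\mu;X}\le C\big(\sup_t\|f^t\|_X+[\nabla_tf]_{\mu;X}\big),\qquad0<\mu\le\beta .
\end{equation}

Third, by Bernstein's theorem, a function that is uniformly $C^\theta$ in each variable separately is locally jointly $C^\theta$, with an estimate. See \cite{Kr} for the last two facts.

\subsection{Normalization and estimates at fixed $t$}\label{norm}
From now on we treat $c-c^0$ as an additional, independent component of $t$. By (H2) and Perron's method, the enlarged family of solutions exists for small $t$. We replace $(u,h)$ by $(u-c,h-c)$, or by $(u/c,h/c)$ in the planar case. Then the condition on $\partial D$ or at infinity no longer depends on $t$, and $h$ is still jointly $C^{\theta+s}$.

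The function $u^t-u^{t'}$ is a subsolution outside $K^t$, so
\[
u^t-u^{t'}\le\sup_{K^t}\,(h^t-h^{t'})_+ .
\]
In the planar case this uses that the difference is $o(\log|x|)$. Taking $t=0$ and using (H2), we see that the contact sets stay in a fixed compact subset of $D$. Therefore
\begin{equation}\label{sup}
\|u^t-u^{t'}\|_{L^\infty}\le C|t-t'| .
\end{equation}
In (S) we have $u^t\ge0$. So replacing $h$ by $\phi h-(1-\phi)$, with a cutoff $\phi\in C_c^\infty(D)$ equal to $1$ near $\overline{B_R}$, changes neither $u^t$ nor $K^t$. We may thus assume in (S) that $h$ is globally $C^{\theta+s}$ and constant outside $D$.

\begin{proposition}\label{fixed}
There are $t_\circ,\gamma>0$ such that the following hold uniformly for $t\in I$.

{\rm(i)} $\Gamma^t$ is a $C^\theta$ hypersurface made of regular points, and $C^{-1}\le\kappa^t\le C$. As $t\to0$, $\Gamma^t\to\Gamma^0$ in $C^1$, and $K^t\triangle K^0$ lies in a shrinking neighborhood of $\Gamma^0$.

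{\rm(ii)} $w^t\asymp d_t^{1+s}$ in $D$. Near $\Gamma^t$ we have $\nabla w^t=(1+s)\kappa^td_t^s\nu^t+O(d_t^{s+\gamma})$, where $\kappa^t,\nu^t$ are evaluated at a nearest point of $\Gamma^t$.

{\rm(iii)} If $s=1$, then $\nabla u^t\in\mathcal S^\theta(\Omega^t)$.
\end{proposition}

This is a uniform version of the known theory at regular points; for (L) compare \cite[Proposition 2.1]{SS}. We prove it in Appendix \ref{app}.

\subsection{The height function $\eta^t$}
Take a smooth unit field $N$ close to $\nu^0$, then a small $r_\circ>0$, and then a smooth hypersurface $\Z$ sufficiently $C^1$-close to $\Gamma^0$. The map $(z,r)\mapsto z+rN(z)$ on $\Z\times[-r_\circ,r_\circ]$ gives smooth coordinates in a tube. We take the tube inside $D$ and inside the $\rho$-neighborhood of $\Gamma^0$. After decreasing $t_\circ$, the set $K^t$ agrees with $K^0$ outside the tube, and inside it
\begin{equation}\label{eta}
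K^t=\{r\le\eta^t(z)\},\qquad|\eta^t|\le r_\circ/8,\qquad\|\eta^t\|_{C^\theta(\Z)}\le C,\qquad N\cdot\nu^t\ge1/2 .
\end{equation}
We fix a cutoff $\chi\in C_c^\infty(-r_\circ,r_\circ)$ with $\chi=1$ on $[-r_\circ/4,r_\circ/4]$ and $|\chi'|\le2/r_\circ$.

\section{The equation for $\partial_t\eta$}\label{S3}

Let $A^t=\mathrm{Id}$ in (L) and $A^t=DF(D^2u^t)$ in (F). Let $L^t=-A^t:D^2$ in these cases, and $L^t=\Ds$ in (S). The linearized problem is
\begin{equation}\label{lin}
L^tv=0\ \text{ in }\Omega^t,\qquad v=g\ \text{ on }K^t,
\end{equation}
together with the \emph{outer condition}: $v=0$ on $\partial D$ in (F), $v$ is bounded in the planar case, and $v\to0$ at infinity otherwise. It has a unique continuous solution. If $\|g\|_{C^{\beta+s}}\le1$, then $|v-g|\le Cd_t^s$ in $D$, and for each $x_0\in\Gamma^t$
\begin{equation}\label{exp}
v-g=q\varrho^s+O(|x-x_0|^{\beta+s})\quad\text{in }\Omega^t\text{ near }x_0,
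\end{equation}
with $q$ as in Theorem \ref{AR}. For $s=1$ this holds because $v-g$ is $C^\theta$ up to $\Gamma^t$, by Theorem \ref{GH}, and vanishes there. For $s<1$, apply Theorem \ref{AR}(i) to $v-g$ if $\beta>s$, and to $v-\tilde g$ if $\beta<s$.

\begin{proposition}\label{first}
The functions $u$ and $\eta$ are $C^1$ in $t$. The derivative $\partial_iu^t$ solves \eqref{lin} with $g=\partial_ih^t$, and
\begin{equation}\label{doteta}
\partial_i\eta^t(z)=-\lim_{r\downarrow\eta^t(z)}\frac{\partial_iw^t}{\partial_rw^t}(z,r),\qquad|\partial_i\eta^t|\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\tau=|t'-t|$ and $g=h^{t'}-h^t$, so that $\|g\|_{C^{\beta+s}}\le C\tau$. The function $u^{t'}-u^t$ is a supersolution in $\Omega^t$ and is at least $g$ on $K^t$. In (L) and (S), comparison with the solution of \eqref{lin} gives
\begin{equation}\label{low}
w^{t'}-w^t\ge-C\tau d_t^s\quad\text{in }D .
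\end{equation}
In (F) it is a supersolution for Pucci's minimal operator. Then \eqref{low} follows from \eqref{sup}, \eqref{moll} and the lower barrier $\tilde g-C\tau(\varrho-\varrho^{1+\alpha/2})$ in a thin strip along $\Gamma^t$.

Since $w^t\ge c_1d_t^{1+s}$, we get $K^{t'}\subset\{d_t\le C\tau\}$. Exchanging $t$ and $t'$, we conclude that $\eta$ is Lipschitz in $t$, and that
\begin{equation}\label{two}
|w^{t'}-w^t|\le C\tau(d_t+\tau)^s\quad\text{in }D .
\end{equation}

\emph{Step 2.} The quotients $(u^{t+\tau e_i}-u^t)/\tau$ are bounded by \eqref{sup}. On compact subsets of $\Omega^t$ they solve linear equations whose operators converge to $L^t$. They satisfy the outer condition uniformly, by comparison with a barrier at $\partial D$ or with the fundamental solution. By \eqref{two}, each limit $v$ satisfies $|v-\partial_ih^t|\le Cd_t^s$, so it solves \eqref{lin} with $g=\partial_ih^t$. By uniqueness, $\partial_iu^t$ exists. Compactness and uniqueness also show that it is continuous in $(t,x)$.

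\emph{Step 3.} By Proposition \ref{fixed}(ii), for small $\ep>0$ the level set $\{w=\ep\}$ is a graph $r=\eta_\ep(t,z)$ of class $C^1$, and $\partial_i\eta_\ep=-\partial_iw/\partial_rw$. As $\ep\to0$ we have $\eta_\ep\to\eta$ uniformly. The quotient also converges uniformly, by \eqref{exp} and Proposition \ref{fixed}(ii). This proves \eqref{doteta}.
\end{proof}

\section{Higher order estimates for local operators}\label{S4}

In this section $s=1$, $\sigma:=k+1+\alpha$, and $d=\min\{1,\dist(\cdot,\partial\Omega^t)\}$. In (F) the boundary $\partial\Omega^t$ includes $\partial D$. Since $\partial_r^2w\ge c_1$ in $\overline{\Omega^t}$ near $\Gamma^t$, formula \eqref{doteta} becomes
\[
\partial_i\eta=b_i\ \text{ on }\Gamma^t,\qquad b_i:=-\partial_r\partial_iw/\partial_r^2w .
\]
All boundary values are taken from $\Omega^t$.

\begin{proposition}\label{ind}
For $1\le|\mu|\le k+1$, the derivative $\partial_t^\mu u$ and all its $x$-derivatives exist and are continuous in $\{(t,x):t\in I,\ x\in\Omega^t\}$. It satisfies the outer condition, and
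\[
\partial_t^\mu u^t\in\mathcal S^{\sigma-|\mu|}(\Omega^t)\quad\text{uniformly in }t .
\]
Moreover $\partial_t^\mu w=G_\mu$ on $\Gamma^t$. Here $G_\mu=0$ if $|\mu|=1$, and otherwise $G_\mu$ is a polynomial in $1/\partial_r^2w$ and in the derivatives $\partial_t^{\mu'}\partial_r^lw$ with $l\ge1$ and $|\mu'|+l\le|\mu|$.
\end{proposition}

\begin{proof}
The case $|\mu|=1$ follows from Proposition \ref{first} and Theorem \ref{GH}. Assume the statement up to order $j\le k$. Let $|\mu|=j$, $U=\partial_t^\mu u$, $Y=\partial_t^\mu w$, and $b=\sigma-j-1\ge\alpha$.

\emph{Step 1. Boundary values.} Consider the derivatives of $w$ of total order at most $j+1$ that contain at most $j$ derivatives in $t$. They are uniformly $C^b$ in $x$ up to the boundary, and continuous inside. So they are jointly continuous up to the boundary. Hence $G_\mu(t,z,\eta^t(z))$ is $C^1$ in $t$, and
\[
G_{\mu+e_i}:=\partial_iG_\mu+b_i\,(\partial_rG_\mu-\partial_rY)
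\]
has the required form and is bounded in $C^b(\Gamma^t)$.

Let $\Omega_\tau=\{x\in\Omega^t:d>C_1|\tau|\}$. We take $C_1$ so large that on $\Omega_\tau$ the distance $d$ changes at most by a factor $2$ when $t$ moves by $|\tau|$. At points of $\partial\Omega_\tau$ near $\Gamma^t$, for $t'=t$ and for $t'=t+\tau e_i$, we have
\[
Y(t',z,r)=G_\mu(t',z,\eta^{t'}(z))+\partial_rY(t,z,\eta^t(z))\,(r-\eta^{t'}(z))+o(\tau).
\]
Subtracting, we find that $q_\tau:=(U^{t+\tau e_i}-U^t)/\tau$ satisfies
\begin{equation}\label{bv}
q_\tau(z,r)=\big(\partial_t^{\mu+e_i}h+G_{\mu+e_i}\big)(t,z,\eta^t(z))+o(1)
\end{equation}
there, uniformly in $z$. In (F), the same argument gives $q_\tau=o(1)$ on the part of $\partial\Omega_\tau$ near $\partial D$, because $U=0$ on $\partial D$.

\emph{Step 2. The equation.} We have $A:D^2U=R_\mu$. In (L), $R_\mu=0$. In (F), $R_\mu$ is a linear combination of terms
\begin{equation}\label{terms}
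D^qF(D^2u)\big[D^2\partial_t^{\mu_1}u,\dots,D^2\partial_t^{\mu_q}u\big],\qquad q\ge2,\quad\mu_l\ne0,\quad\textstyle\sum_l\mu_l=\mu .
\end{equation}
The expression $R_{\mu+e_i}:=\partial_iR_\mu-\partial_iA:D^2U$ has the same form, and involves only derivatives that are already controlled. Since $\sigma>2$, for $n_l\ge0$ we have
\[
\prod_l\big(1+d^{\,\sigma-2-n_l}\big)\le C\big(1+d^{\,\sigma-2-\sum n_l}\big).
\]
Thus $R_{\mu+e_i}\in\mathcal S^{b-2}$. By Theorem \ref{GH}, the solution $v$ of
\[
A^t:D^2v=R_{\mu+e_i}\ \text{ in }\Omega^t,\qquad v=\partial_t^{\mu+e_i}h+G_{\mu+e_i}\ \text{ on }\Gamma^t,
\]
with the outer condition, lies in $\mathcal S^b(\Omega^t)$ uniformly in $t$.

\emph{Step 3. Convergence.} In $\Omega_\tau$ we have
\begin{equation}\label{dq}
A^t:D^2q_\tau=\frac{R_\mu^{t+\tau e_i}-R_\mu^t}\tau-\frac{A^{t+\tau e_i}-A^t}\tau:D^2U^{t+\tau e_i}.
\end{equation}
By the mean value theorem and the product bound, the right side is $O(d^{\alpha-2})$. It converges locally uniformly to $R_{\mu+e_i}$. Hence
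\[
|A^t:D^2(q_\tau-v)|\le o(1)\,d^{\alpha/2-2}\quad\text{in }\Omega_\tau .
\]
In (F), Theorem \ref{GH} provides a bounded barrier $B\ge0$ with $A^t:D^2B=-\varrho^{\alpha/2-2}$. In (L), $q_\tau-v$ is harmonic and satisfies the outer condition. In both cases \eqref{bv} and the maximum principle give $\sup_{\Omega_\tau}|q_\tau-v|\to0$, that is, $\partial_iU=v$.

The data defining $v$ are continuous in $t$. By the uniform bounds and uniqueness, so are $v$ and its interior derivatives. This closes the induction.
\end{proof}

\begin{proposition}\label{local}
We have $\|\eta\|_{C^{k,\alpha}(I\times\Z)}+\|u\|_{C^{k+1,\alpha}(\overline{\mathcal O})}\le C$.
\end{proposition}

\begin{proof}
By Propositions \ref{fixed}(iii) and \ref{ind}, every derivative of $\nabla_xu$ of order $k+1$ in $(t,x)$ is $O(d^{\alpha-1})$. Since $\eta$ is Lipschitz, we can integrate along paths that first move away from the boundary. This gives $\nabla_xu\in C^{k,\alpha}(\overline{\mathcal O})$. Now $\partial_rw$ is jointly $C^{k,\alpha}$, vanishes on $\{r=\eta\}$, and has $\partial_r^2w\ge c_1$ there. The implicit function theorem gives the bound on $\eta$.

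It remains to show that $U=\partial_t^\mu u$, with $|\mu|=k+1$, is $C^\alpha$ in $t$. It is $C^\alpha$ in $x$, and its boundary values $\partial_t^\mu h+G_\mu$ are now known to be jointly $C^\alpha$. So for $\tau=|t'-t|$ we have $|U^{t'}-U^t|\le C\tau^\alpha$ on $\partial\Omega_\tau$.

As in \eqref{dq}, $A^t:D^2(U^{t'}-U^t)$ is bounded in $\Omega_\tau$ by $C\tau$ times a sum of products $\prod(1+d^{\,\sigma-2-n_l})$, with $1\le n_l\le k+1$ and $\sum n_l=k+2$. If at most one factor is unbounded, the product is $O(d^{\alpha-2})$. Otherwise it is $O(d^{\,2(\sigma-2)-k-2})$. Both are $O(d^{\,2\alpha-3})$, because $k\ge1$. Thus
\[
|A^t:D^2(U^{t'}-U^t)|\le C\tau d^{\,2\alpha-3}\le C\tau^\alpha d^{\alpha-2}\quad\text{in }\Omega_\tau .
\]
The maximum principle, used as in Step 3, gives $|U^{t'}-U^t|\le C\tau^\alpha$ in $\Omega_\tau$. The $C^\alpha$ bound in $x$ covers the remaining strip.
\end{proof}

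\section{Higher order estimates for the fractional Laplacian}\label{S5}

In this section we prove the following estimate for (S).

\begin{proposition}\label{frac}
We have $[\eta]_{\theta;C^0(\Z)}\le C$.
\end{proposition}

\subsection{The setup}
Fix $0<\ep<\min\{s,\beta\}$ and put $b=s-\ep$. Let $\Omega_*$ be the set that equals $\{r>0\}$ in the tube and $\Omega^0$ outside it. Let $K_*$ be its complement, and let now $d=\min\{1,\dist(\cdot,\Z)\}$.

Let $S_r$ be mollification on $\Z$ at scale $|r|$, defined with charts and a partition of unity. For $\zeta\in C^1(\Z)$ put
\[
E\zeta(z,r)=\chi(r)\,(S_{c_1r}\zeta)(z)\,N(z),\qquad\Phi_\zeta=\mathrm{id}+E\zeta,\qquad\Phi^t=\Phi_{\eta^t}.
\]
The usual estimates for mollifiers give, for $0\le a\le\theta$ and $l\ge a$,
\begin{equation}\label{E}
\|E\zeta\|_{C^a}\le C\|\zeta\|_{C^a},\qquad|D^lE\zeta|\le C_l\,d^{\,a-l}\|\zeta\|_{C^a}.
\end{equation}
If $c_1$ is small, then $|\partial_rE\eta^t|\le1/2$ by \eqref{eta}. So the maps $\Phi_\zeta$ are uniformly bi-Lipschitz for $\zeta$ in a neighborhood $\mathcal N$ of fixed radius of $\{\eta^t\}$ in $C^1(\Z)$. Also $\Phi^t(\Omega_*)=\Omega^t$. Define
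\[
V^t=(\nabla_{t,x}u)(t,\Phi^t(\cdot)),\qquad g^t=(\nabla_{t,x}h)(t,\Phi^t(\cdot)).
\]
Each component of $\nabla_{t,x}u$ solves \eqref{lin}; for $\nabla_xu$, regard translations as extra parameters. Theorem \ref{AR}, interior estimates and \eqref{E} give
\begin{equation}\label{Vx}
\|V^t\|_{C^s}+\|g^t\|_{C^{\beta+s}}\le C,\qquad|D^lV^t|\le C_ld^{\,s-l}\ \text{ in }\Omega_*\quad(l\ge1).
\end{equation}
The function $r\mapsto\varrho(\Phi^t(z,r))/r$ is $C^\beta$ and bounded below for small $r\ge0$. So \eqref{exp} gives polynomials $q_{t,z}$ of degree less than $\beta$, with bounded coefficients, such that
\begin{equation}\label{ray}
r^{-s}(V^t-g^t)(z,r)=q_{t,z}(r)+O(r^\beta),\qquad r>0 .
\end{equation}
Write $T^t(z):=q_{t,z}(0)=(T_1,T_2)\in\R^p\times\R^n$. Then \eqref{doteta} and Proposition \ref{fixed}(ii) give
\begin{equation}\label{ratio}
\nabla_t\eta=-\frac{T_1}{N\cdot T_2},\qquad N\cdot T_2\ge c_1 .
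\end{equation}

Let $\mathcal L_\zeta V=\big(\Ds(V\circ\Phi_\zeta^{-1})\big)\circ\Phi_\zeta$. Then
\begin{equation}\label{Veq}
\mathcal L_{\eta^t}V^t=0\ \text{ in }\Omega_*,\qquad V^t=g^t\ \text{ on }K_*,\qquad V^t\to0\ \text{ at infinity}.
\end{equation}
Changing variables, $\mathcal L_\zeta V=\Ds V+G(\zeta,V)$, where
\begin{gather*}
G(\zeta,V)(x)=c_{n,s}\,\mathrm{p.v.}\!\int\frac{V(x)-V(y)}{|x-y|^{n+2s}}\,\big(\mathsf k_\zeta(x,y)-1\big)\,dy,\\
\mathsf k_\zeta=|Q\Phi_\zeta(x,y)|^{-n-2s}\det D\Phi_\zeta(y),\qquad Q\psi(x,y):=\frac{\psi(x)-\psi(y)}{|x-y|}.
\end{gather*}
The principal value is unaffected by the change of variables. Indeed, the preimage of a ball of radius $r$ is symmetric about $x$ up to $O(r^2)$, and the leading term of the integrand is odd.

\subsection{Three lemmas}
With $\langle x\rangle=(1+|x|^2)^{1/2}$ and $a\in\{b,s\}$, define
\[
\|V\|_{X_a}=\|V\|_{C^a(\R^n)}+\sup_{\Omega_*}d^{\,2-a}|D^2V|,\qquad
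\|f\|_Y=\sup_{\Omega_*}d^{\,2s-b}\langle x\rangle^{n+2s}|f| .
\]

\begin{lemma}\label{G}
The map $G:\mathcal N\times X_b\to Y$ is smooth, and its derivatives are bounded on bounded sets. Moreover
\begin{equation}\label{rough}
\|D_\zeta G(\eta^t,V)[\zeta']\|_Y\le C\|\zeta'\|_{C^{1-\ep}}\|V\|_{X_s}.
\end{equation}
\end{lemma}

\begin{proof}
For a kernel $\mathsf k(x,y)$ with $x\in\Omega_*$, write $\mathsf k_\pm=\mathsf k(x,x\pm\xi)$. Let $\mathcal A$ be the Banach algebra with norm
\[
\|\mathsf k\|_{\mathcal A}=\sup|\mathsf k|+\sup_{|\xi|<d(x)/2}\frac{d(x)}{|\xi|}\,|\mathsf k_+-\mathsf k_-| .
\]
By \eqref{E}, for $\psi=E\zeta$ we have $|Q\psi|\le C\|\zeta\|_{C^1}$ and $|(Q\psi)_++(Q\psi)_-|\le C\|\zeta\|_{C^1}|\xi|/d(x)$. Also the entries of $D\psi(y)$ have $\mathcal A$-norm at most $C\|\zeta\|_{C^1}$. So $|Q\Phi_\zeta|^2$ and $\det D\Phi_\zeta(y)$ are continuous polynomials in $\zeta\in C^1$ with values in $\mathcal A$. The first is bounded below on $\mathcal N$. Hence $\zeta\mapsto\mathsf k_\zeta\in\mathcal A$ is smooth with bounded derivatives.

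Now let $\|\mathsf k\|_{\mathcal A}\le1$ and $\|V\|_{X_b}\le1$, so that $|DV|\le Cd^{\,b-1}$ in $\Omega_*$. In the integral of $(V(x)-V(y))\mathsf k\,|x-y|^{-n-2s}$, pair the points $y=x\pm\xi$ with $|\xi|<d(x)/2$. The numerator is then at most
\[
|2V(x)-V(x+\xi)-V(x-\xi)|\,|\mathsf k_+|+|V(x)-V(x-\xi)|\,|\mathsf k_+-\mathsf k_-|\le Cd^{\,b-2}|\xi|^2 .
\]
For $|\xi|\ge d(x)/2$ the numerator is at most $C|\xi|^b$. So the integral is $O(d^{\,b-2s})$. Since $\mathsf k_\zeta-1$ vanishes when both $x$ and $y$ are outside the tube, we also get the decay $\langle x\rangle^{-n-2s}$. As $G$ is bilinear in $(\mathsf k_\zeta-1,V)$, the first claim follows.

For \eqref{rough}, let $\|\zeta'\|_{C^{1-\ep}}=\|V\|_{X_s}=1$ and $\psi=E\zeta'$. The derivative of the kernel is
\[
\mathsf k'=\mathsf k_{\eta^t}\Big(-(n+2s)\frac{Q\Phi^t\cdot Q\psi}{|Q\Phi^t|^2}+\operatorname{tr}\big((D\Phi^t)^{-1}D\psi\big)(y)\Big).
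\]
By \eqref{E}, $|\mathsf k'|\le C(d(x)^{-\ep}+d(y)^{-\ep})$, and $|\mathsf k'_+-\mathsf k'_-|\le C|\xi|d(x)^{-1-\ep}$ for $|\xi|<d(x)/2$. The average of $d^{-\ep}$ over $B_r(x)$ is at most $Cd(x)^{-\ep}$ for every $r\ge d(x)/2$. The same splitting, summed over dyadic annuli, therefore gives the bound $Cd^{-\ep}d^{\,s-2s}=Cd^{\,b-2s}$, with the same decay.
\end{proof}

\begin{lemma}\label{barrier}
If $V\in X_b$ tends to $0$ at infinity and $V=g$ on $K_*$, then
\[
\|V\|_{C^b}\le C\big(\|\mathcal L_{\eta^t}V\|_Y+\|g\|_{C^b}\big).
\]
\end{lemma}

\begin{proof}
We compose with $(\Phi^t)^{-1}$ and work in $\Omega^t$. We may assume that $g$ is supported in a fixed ball and that the two norms on the right are at most $1$. Put $\omega=d_t^{\,b-2s}\langle x\rangle^{-n-2s}$. By \eqref{moll}, $v=V-\tilde g$ vanishes on $K^t$ and satisfies $|\Ds v|\le C\omega$ in $\Omega^t$.

Since $0<b<s$, we have $\Ds(x_n)_+^b=c_bx_n^{b-2s}$ in $\{x_n>0\}$, with $c_b>0$. Let $B_1$ be $\varrho^b$, extended by zero to $K^t$ and cut off far from $K^t$. Rescale $\varrho$ by $d_t(x)$ around points $x$ tending to $\Gamma^t$. Along subsequences the rescalings converge to the positive part of a nonconstant affine function. The convergence is locally uniform with linear growth, and is $C^2$ near the center. It follows that
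\[
\Ds B_1\ge c_1\omega-C\langle x\rangle^{-n-2s}\quad\text{in }\Omega^t,
\]
uniformly in $t$.

Let $B_2$ be $\langle x\rangle^{2s-n}$ minus the solution of \eqref{lin} with this datum. Then $0\le B_2\le Cd_t^s$, and in $\Omega^t$ the function $\Ds B_2$ is a positive multiple of $\langle x\rangle^{-n-2s}$. Comparison with a multiple of $B_1+CB_2$ gives $|v|\le Cd_t^{\,b}$. Rescaled interior estimates turn this into $\|v\|_{C^b}\le C$.
\end{proof}

The last lemma is an elementary finite difference version of Bony's paralinearization \cite{Bo}.

\begin{lemma}\label{para}
Let $f\in C^\mu(I;X)$, where $0<\mu\le\theta$ and $\mu\notin\mathbb Z$. Let $H$ be a Banach-valued map with bounded derivatives up to order $m$ in a neighborhood of fixed radius of $f(I)$. Then
\[
\delta^m_\tau\big(H(f)\big)^t=DH(f^t)[\delta_\tau^mf^t]+O\big(|\tau|^{\mu+\min\{1,\mu\}}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small. Let $P$ be the Taylor polynomial of $f$ at $t$. Within distance $m|\tau|$ of $t$ we have $f-P=O(|\tau|^\mu)$ and $f-f^t=O(|\tau|^{\min\{1,\mu\}})$. Hence
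\[
H(f)=H(P)+DH(f^t)[f-P]+O\big(|\tau|^{\mu+\min\{1,\mu\}}\big)
\]
there. Finally, $\delta_\tau^mP=0$ and $\delta_\tau^mH(P)=O(|\tau|^m)$.
\end{proof}

\subsection{Estimate on the differences of $\eta$}
For $0<\lambda\le1$ define the possibly infinite quantities
\[
\mathsf A(\lambda)=[\eta]_{\lambda\theta;C^0(\Z)},\qquad\mathsf B(\lambda)=[V]_{\lambda(\beta+\ep);C^b(\R^n)} .
\]
Fix a number $\Lambda$ with
\[
1<\Lambda<\min\Big\{\frac{\beta+\min\{1,\beta\}}{\beta+\ep},\ \frac\theta{\beta+s}\Big\}.
\]

\begin{lemma}\label{key}
Assume that $\mathsf A(\lambda_0)$ and $\mathsf B(\lambda_0)$ are finite. For $\lambda_0\le\lambda\le\min\{1,\Lambda\lambda_0\}$ we have
\begin{align}
\mathsf B(\lambda)&\le C_*\big(1+\mathsf A(\lambda)\big),\label{k1}\\
[\eta]_{1+\lambda\beta;C^0}&\le C_*\big(1+\mathsf B(\lambda)\big)^{\beta/(\beta+\ep)}.\label{k2}
\end{align}
The constant $C_*$ depends on $\lambda_0,\mathsf A(\lambda_0),\mathsf B(\lambda_0)$, but not on $\lambda$.
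\end{lemma}

\begin{proof}
\emph{Step 1. Lower order bounds.} Interpolating $\delta_\tau^m\eta$ between $C^0$ and $C^\theta$, and using \eqref{eta}, gives for every $\lambda\in(0,1]$
\begin{equation}\label{int}
[\eta]_{\lambda(\theta-a);C^a}\le C\big(1+\mathsf A(\lambda)\big),\qquad a\in\{1-\ep,1\}.
\end{equation}
By the choice of $\Lambda$, there is a non-integer $\mu<\lambda_0\beta$ with
\[
\mu+\min\{1,\mu\}\ge\Lambda\lambda_0(\beta+\ep)\ge\lambda(\beta+\ep).
\]
By \eqref{int}, $\eta\in C^\mu(I;C^1)$. Interpolation on the balls $B_{d(x)/2}(x)$, together with \eqref{Vx}, gives $\|\delta_\tau^mV\|_{X_b}\le C_l\|\delta_\tau^mV\|_{C^b}^{1-2/l}$. Taking $l$ large, we obtain $V\in C^\mu(I;X_b)$.

Choose a non-integer $\mu'$ with $\Lambda\lambda_0(\beta+s)\le\mu'<\lambda_0\theta$. For each $x$, the map $t\mapsto\Phi^t(x)$ is Lipschitz and $C^{\mu'}$. So $t\mapsto g^t(x)$ is $C^{\min\{\mu',\beta+s\}}$, and $\|\delta_\tau^mg\|_{C^0}\le C_*|\tau|^{\lambda(\beta+s)}$. Interpolating with \eqref{Vx},
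\begin{equation}\label{g}
\|\delta_\tau^mg\|_{C^b}\le C_*|\tau|^{\lambda(\beta+s-b)}=C_*|\tau|^{\lambda(\beta+\ep)}.
\end{equation}

\emph{Step 2. Proof of \eqref{k1}.} Apply $\delta_\tau^m$ to $\Ds V+G(\eta,V)=0$. By Lemmas \ref{G} and \ref{para},
\[
\mathcal L_{\eta^t}\,\delta_\tau^mV^t=-D_\zeta G(\eta^t,V^t)[\delta_\tau^m\eta^t]+O\big(C_*|\tau|^{\lambda(\beta+\ep)}\big)\quad\text{in }Y .
\]
By \eqref{rough}, \eqref{Vx}, and \eqref{int} with $a=1-\ep$, the first term on the right has norm at most $C(1+\mathsf A(\lambda))|\tau|^{\lambda(\beta+\ep)}$. Lemma \ref{barrier} and \eqref{g} now give \eqref{k1}.

\emph{Step 3. Proof of \eqref{k2}.} The function $\delta_\tau^m(V-g)$ vanishes on $K_*$, and its $C^b$ norm is at most
\[
J:=C_*\big(1+\mathsf B(\lambda)\big)|\tau|^{\lambda(\beta+\ep)}.
\]
By \eqref{ray}, $|\delta_\tau^mq_{t,z}(r)|\le C(Jr^{-\ep}+r^\beta)$ for small $r>0$. The value at $0$ of a polynomial of bounded degree is controlled by its supremum on $[r,2r]$. Hence $|\delta_\tau^mT|\le C(Jr^{-\ep}+r^\beta)$.

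Take $r=J^{1/(\beta+\ep)}$ if this is small, and otherwise use that $T$ is bounded. We get $|\delta_\tau^mT|\le CJ^{\beta/(\beta+\ep)}$, that is,
\[
[T]_{\lambda\beta;L^\infty}\le C_*\big(1+\mathsf B(\lambda)\big)^{\beta/(\beta+\ep)} .
\]
The case $\lambda=\lambda_0$ shows that $T$ is $C^\mu$ in $t$, with norm at most $C_*$. Lemma \ref{para}, applied to \eqref{ratio} for each $z$, gives $[\nabla_t\eta]_{\lambda\beta;C^0}\le C[T]_{\lambda\beta;L^\infty}+C_*$. We conclude by \eqref{march}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frac}]
Since $\eta$ is Lipschitz in $t$, interpolation shows that $t\mapsto\eta^t\in C^1$ and $t\mapsto g^t\in C^b$ are H\"older continuous. By \eqref{Veq},
\[
\mathcal L_{\eta^{t'}}(V^{t'}-V^t)=G(\eta^t,V^t)-G(\eta^{t'},V^t).
\]
So $t\mapsto V^t\in C^b$ is H\"older continuous too, by Lemmas \ref{G} and \ref{barrier}. Thus $\mathsf A$ and $\mathsf B$ are finite for some small $\lambda$.

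If they are finite at $\lambda_0$, then \eqref{k2} at $\lambda_0$, followed by \eqref{k1}, shows that they are finite at $\min\{\Lambda\lambda_0,(1+\lambda_0\beta)/\theta\}$. The iterates of this map increase to $1$. Hence $\mathsf A(\lambda)$ and $\mathsf B(\lambda)$ are finite for all $\lambda<1$.

Now fix $\lambda_0\in(1/\Lambda,1)$. For $\lambda_0\le\lambda<1$ we have $\lambda\theta\le1+\lambda\beta$, so Lemma \ref{key} gives
\[
\mathsf A(\lambda)\le C\big(1+\mathsf A(\lambda)\big)^{\beta/(\beta+\ep)},
\]
with $C$ independent of $\lambda$. Since $\mathsf A(\lambda)$ is finite and the exponent is less than one, $\mathsf A(\lambda)\le C$. Letting $\lambda\uparrow1$ for fixed $t$ and $\tau$ gives $\mathsf A(1)\le C$.
\end{proof}

\section{Proof of the main results}\label{S6}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For the normalized family, $\eta$ is bounded in $C^\theta(I\times\Z)$, after decreasing $t_\circ$. For $s=1$ this is Proposition \ref{local}. For $s<1$ it follows from Proposition \ref{frac}, \eqref{eta} and Bernstein's theorem.

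We return to the original family by substituting $c=c^t$ for the extra parameter of Section \ref{norm}. This preserves the class $C^\theta$. It also preserves the $C^{k+1,\alpha}$ regularity of $u$ when $c\in C^{k+1,\alpha}$. Define
\[
\Psi^t(z,r)=\big(z,\ r+\chi(r)(\eta^t(z)-\eta^0(z))\big)
\]
in the tube, and $\Psi^t=\mathrm{id}$ outside. The $r$-derivative of the second component is at least $1/2$, and $\chi(\eta^0)=1$. So $\Psi^t$ is a diffeomorphism with the stated properties.

The normal velocity is $\partial_i\eta\,N\cdot\nu^t$, so \eqref{vel} follows from \eqref{doteta}, \eqref{exp} and Proposition \ref{fixed}(ii). The description of $\partial_iu^t$ is in Proposition \ref{first}. The last assertion of Theorem \ref{T1} is checked at the end of Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Assume $0\in\Gamma^0$. Let $\nu$ be the normal there and let $e\perp\nu$ be a unit vector. Take $0\le\psi\in C_c^\infty(B_{1/2}(e))$ with $\psi(e)=1$, and put
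\[
h^t(x)=h^0(x)+t^{\theta+s}\psi(x/t)\quad\text{for }t>0 .
\]
Extended by zero to $t\le0$, the added term is homogeneous of degree $\theta+s$ in $(t,x)$ and smooth away from the origin. Hence it is $C^{\theta+s}$.

The function $u^t-u^0$ is nonnegative and is a supersolution in $\Omega^0$. It is at least $t^{\theta+s}/2$ on $K^0\cap B_{c_1t}(te)$. We apply Hopf's lemma at scale $t$, which holds uniformly in $C^{1,\gamma}$ domains (for $s<1$ use the subsolution of \cite[Section 2]{RS}). It gives
\[
w^t(r\nu)\ge(u^t-u^0)(r\nu)\ge c_1t^\theta r^s,\qquad0<r<t .
\]
Take $r=\ep t^\theta$. Since $w^t\le Cd_t^{1+s}$, we get $d_t(r\nu)\ge c_1\ep^{s/(1+s)}t^\theta$, which is at least $2r$ for a small fixed $\ep$. Hence $\dist(0,K^t)\ge\ep t^\theta$.

If $h^0$ is smooth, so is $\Gamma^0$. If $\Psi$ were $C^{\theta'}$, the signed distance from $\Psi^t(x)$ to $\Gamma^0$, for $x\in\Gamma^0$, would be $C^{\theta'}$ in $t$ and would vanish for $t\le0$. It would then be $O(t^{\theta'})$, a contradiction.
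\end{proof}

We end with two examples for (L).

\emph{The regularity of $c$ is needed.} If $h^t=-|x|^2/2$, the contact set is a ball. Its radius $a$ satisfies $c=a^2$ for $n=2$, and $c=-na^2/(2n-4)$ for $n\ge3$. So the radius is exactly as regular as $c$.

\emph{All points must be regular.} Take $a=1$. Modify $h^0$ smoothly in $\{3/2<|x|<3\}$ so that $w^0=(|x|-2)^2$ near $\partial B_2$ and $w^0>0$ in the rest of this annulus. Let $h^t=h^0+t\phi$, where $\phi\ge0$ is a smooth function supported in the annulus and equal to $1$ on $\partial B_2$. For $t\le0$ we have $u^t=u^0$. For $t>0$, comparison gives $u^t-u^0\ge c_1t(|x|-1)$ in $\{1<|x|<2\}$. Since $w^t\le Cd_t^2$, we find as above that $\dist(\partial B_1,K^t)\ge c_1t$. So the regular component $\partial B_1$ does not move differentiably.

\appendix
\section{Proof of the estimates at fixed $t$}\label{app}

We use improvement of flatness by linearization. The method is well known; see \cite{SY} for its use in the fully nonlinear obstacle problem, and \cite{CDS} for earlier results on rough obstacles when $s<1$.

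Let $\gamma=\beta$ if $\theta<2$. Otherwise fix $\gamma\in(0,1)$ with $s+\gamma\ne1$. Put $\varkappa=1+s+\gamma$.

For $s<1$ we work with $X=(x,y)\in\R^{n+1}$ and $\mathcal D=\operatorname{div}(|y|^{1-2s}\nabla)$. We write $\bar f$ for the even extension of \cite{CS}, so that $\mathcal D\bar f$ is a negative multiple of $\Ds f\,\mathcal H^n|_{y=0}$. For a polynomial $\pi$ of degree at most two we instead put $\bar\pi=\pi-y^2\Delta\pi/(4-4s)$, so that $\mathcal D\bar\pi=0$. We call $W$ a \emph{solution with obstacle} $\varphi$ if it is even in $y$, $\mathcal DW\le0$, $W\ge\varphi$ on $\{y=0\}$, and $\mathcal DW=0$ off $\{y=0,\ W=\varphi\}$.

For $s=1$ we have $X=x$, bars are ignored, and $F=\operatorname{tr}$ in (L). A solution with obstacle $\varphi$ satisfies $\min\{-F(H+D^2W),W-\varphi\}=0$, where $H$ is a constant matrix in a fixed bounded set.

\begin{lemma}\label{contact}
Let $W_0,W$ be solutions in $B_r(x_1)$, $r\le1$, with obstacles $\varphi_0,\varphi$. Assume $W_0=\varphi_0$ on $B_r(x_1)\cap\R^n$. Assume also $F(H+D^2\varphi_0)\le-c_1$, resp.\ $\mathcal DW_0\le-c_1\mathcal H^n|_{y=0}$. If $\|W-W_0\|_{L^\infty}+\|\varphi-\varphi_0\|_{C^{1+s}}$ is small in terms of $r$ and $c_1$, then $W(x_1)=\varphi(x_1)$.
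\end{lemma}

\begin{proof}
For $s=1$ consider $\varphi+c_2|x-x_1|^2$. For $s<1$, extend $\varphi-\varphi_0$ to $\R^n$ with compact support and comparable norm, and consider
\[
W_0+\overline{\varphi-\varphi_0}+c_2\big(|x-x_1|^2-C_0y^2+(C_0+1)|y|^{2s}\big),\qquad C_0=\frac n{2-2s}.
\]
Fix $c_2$ small, and then take the two norms small; recall that $1+s>2s$ if $s<1$. The function considered is then a supersolution. It lies above $\varphi$, it lies above $W$ on $\partial B_r(x_1)$, and it equals $\varphi$ at $x_1$. The comparison principle gives the claim.
\end{proof}

The \emph{profiles} are the solutions $P=\kappa\,\mathcal U(x\cdot e-a,y)$ with zero obstacle, where $|e|=1$ and $|a|\le1$. For $s=1$ we require $F(H)\le-\rho/2$, we take $\mathcal U=(x_n)_+^2$, and $\kappa$ is determined by $F(H+2\kappa e\otimes e)=0$. For $s<1$, the parameter $\kappa$ ranges over a compact subset of $(0,\infty)$ and, with $\mathsf r=(x_n^2+y^2)^{1/2}$,
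\[
\mathcal U(x_n,y)=\frac{(\mathsf r+x_n)^s(x_n-s\mathsf r)}{2^s(1-s)} .
\]
Then $\mathcal U(x_n,0)=(x_n)_+^{1+s}$, the derivative $\partial_{x_n}\mathcal U$ is a positive multiple of $(\mathsf r+x_n)^s$, and $\mathcal D\,\mathcal U$ is a negative multiple of $(x_n)_-^{1-s}\mathcal H^n|_{y=0}$.

By Lemma \ref{contact}, there is a modulus $\omega$ with the following property. If $\|W-P\|_{L^\infty(B_1)}+\|\varphi\|_{C^{1+s}}\le2\ep$, then in $B_{3/4}\cap\R^n$
\begin{equation}\label{strip}
W=\varphi\ \text{ where }x\cdot e-a\le-\omega(\ep),\qquad W>\varphi\ \text{ where }x\cdot e-a\ge\omega(\ep).
\end{equation}
In particular, $|a|\le\omega(\ep)$ if $0$ is a free boundary point of $W$.

\begin{lemma}\label{flat}
There are $r_1,\ep_1,C>0$ with the following property. Let $0$ be a free boundary point of $W$. Assume that $\|W-P\|_{L^\infty(B_1)}\le\ep\le\ep_1$ and $\|\varphi\|_{C^\varkappa(B_1)}\le\ep_1\ep$. Then $\|W-P'\|_{L^\infty(B_{r_1})}\le r_1^\varkappa\ep$ for a profile $P'$ whose parameters are within $C\ep$ of those of $P$.
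\end{lemma}

\begin{proof}
We fix $r_1$ and $C$ below. Suppose that there are counterexamples $W_j,P_j,\ep_j$ with $\ep_1=1/j$. Along a subsequence and after a rotation, $P_j$ converges to a profile with $e=e_n$ and $a=0$. Let $v_j=(W_j-P_j)/\ep_j$ and $\Sigma=\{x_n\le0\}\subset\R^n$.

The functions $(\pm v_j-1/j)_+$ are subsolutions in $B_1$, for Pucci's maximal operator or for $\mathcal D$. Indeed, where they are positive, the larger of $W_j,P_j$ is out of contact. By \eqref{strip} they vanish on $\{x\in B_{3/4}\cap\R^n:x_n\le-o(1)\}$. Comparison with the solution equal to $0$ on this set and to $1$ on $\partial B_{3/4}$ shows that they are uniformly small near $\Sigma\cap B_{1/2}$.

Away from $\Sigma$, both $W_j$ and $P_j$ solve the equation, so interior H\"older estimates apply to $v_j$. Thus a subsequence converges uniformly in $B_{1/2}$ to a function $v$ with $|v|\le1$ and $v=0$ on $\Sigma$. Off $\Sigma$ it solves $DF(H+2\kappa e_n\otimes e_n):D^2v=0$, resp.\ $\mathcal Dv=0$.

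We have $|v-v_1|\le C|X|^{2+s}$, where $v_1$ solves the same equation and has bounded coefficients in the following form. For $s=1$, by boundary regularity, $v_1$ is $(x_n)_+$ times an affine function. Such solutions form a space of dimension $n$. For $s<1$, by \cite[Proposition 3.3]{JN}, $v_1$ is $(\mathsf r+x_n)^s$ times an affine function of $(x,\mathsf r)$. The equation forces this affine function to lie in the span of $1,x_1,\dots,x_{n-1},x_n-s\mathsf r$.

In both cases these are exactly the derivatives of the limit profile with respect to its free parameters. So there are profiles $P_j'$, with parameters within $C\ep_j$ of those of $P_j$, such that $(P'_j-P_j)/\ep_j\to v_1$ uniformly. If $Cr_1^{2+s}\le r_1^\varkappa/2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
\emph{Step 1. Initial flatness.} By \eqref{sup}, (H3) and Lemma \ref{contact}, the set $K^t\triangle K^0$ lies in a shrinking neighborhood of $\Gamma^0$. For $x_0\in\Gamma^t$, let $\pi$ be the Taylor polynomial of $h^t$ at $x_0$ of degree $\lfloor\varkappa\rfloor$. Then
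\[
W_{t,x_0,r}(X)=r^{-1-s}(\bar u^t-\bar\pi)(x_0+rX)
\]
is a solution, with $H=D^2h^t(x_0)$ if $s=1$. Its obstacle has $C^\varkappa$ norm at most $Cr^\gamma$.

For $x_0\in\Gamma^0$, the functions $W_{0,x_0,r}$ converge to a profile $P$ as $r\to0$. For $s=1$ this is \eqref{reg}. For $s<1$, take $x_0=0$ and let $P$ be the profile given by \eqref{reg}. Then $Z=\bar u^0-\bar\pi-P$ has trace $o(|x|^{1+s})$. Since $2s<1+s<1+2s$, the Poisson formula gives $Z=a_0|y|^{2s}+o(|X|^{1+s})$. But $\mathcal DZ=0$ in the full balls $B_{r/2}(r\nu)$ for small $r$, so $a_0=0$.

Fix a small $\ep\le\ep_1$. Cover $\Gamma^0$ by finitely many balls $B_r(x_j)$ such that $Cr^\gamma\le\ep_1\ep/4$ and $W_{0,x_j,r}$ is $\ep/4$-close to a profile in $B_2$. For small $t$, these balls cover $\Gamma^t$. By \eqref{sup}, Lemma \ref{flat} applies to $W_{t,x_0,r}$ for every $x_0\in\Gamma^t\cap B_r(x_j)$.

\emph{Step 2. Iteration.} After rescaling by $r_1$, the hypotheses of Lemma \ref{flat} hold again with $r_1^\gamma\ep$ in place of $\ep$. The new shift is at most $(\omega(\ep)+C\ep)/r_1\le1$. Iterating, $\kappa$ and $e$ converge geometrically, and the shifts in the original variables tend to zero. We obtain
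\begin{equation}\label{ptw}
\big|(\bar u^t-\bar\pi)(x_0+X)-\kappa^t(x_0)\,\mathcal U(x\cdot\nu^t(x_0),y)\big|\le C|X|^\varkappa,\qquad C^{-1}\le\kappa^t\le C .
\end{equation}
Comparing \eqref{ptw} at two points shows that $\kappa^t$ and $\nu^t$ are $C^\gamma$. By \eqref{strip} at every scale, $\Gamma^t$ is locally a graph with normal $\nu^t$. So it is uniformly $C^{1,\gamma}$, and by compactness it tends to $\Gamma^0$ in $C^1$. Interior estimates for the difference in \eqref{ptw}, in the balls $B_{d_t(x)/2}(x)$, give (ii). For $s=1$ they also give $|D^3u^t|\le Cd_t^{\gamma-1}$, by the Evans--Krylov and Schauder theorems. Then $u^t$ is $C^{2,\gamma}$ up to $\Gamma^t$.

\emph{Step 3. Higher regularity when $\theta>2$.} Take coordinates in which $\nu^t$ is close to $e_n$.

For $s<1$ we follow \cite{DS,AR}. The functions $\partial_{x_l}w^t$ vanish on $K^t$, their fractional Laplacians are $C^{\beta-s}$ in $\Omega^t$, and $\partial_{x_n}w^t\ge c_1d_t^s$. Suppose that $\Gamma^t\in C^b$, with $1<b\le\beta$ and $b,b\pm s\notin\mathbb Z$. By Theorem \ref{AR}(ii), the quotients $\partial_{x_l}w^t/\partial_{x_n}w^t$ are $C^b$. They determine the normal, so $\Gamma^t\in C^{b+1}$. Finitely many steps give $\Gamma^t\in C^\theta$.

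For $s=1$ we use the transform of \cite{KN}: $\xi=(x',\partial_{x_n}w)$ and $v=x_n\xi_n-w$. Then $v\in C^{2,\gamma}$ vanishes on $\{\xi_n=0\}$. In $\{\xi_n>0\}$ it solves the elliptic equation
\[
F\big(D^2h^t(\xi',\partial_{\xi_n}v)+D_x^2w\big)=0,
\]
in which $D_x^2w$ is a smooth function of $D^2v$. Schauder estimates give $v\in C^{k+1,\alpha}$. Since $x_n=\partial_{\xi_n}v$ and $\nabla w=(-\nabla_{\xi'}v,\xi_n)$, both $\Gamma^t$ and $\nabla w^t$ are uniformly $C^{k,\alpha}$.

\emph{Step 4. Proof of {\rm(iii)}.} By the previous steps and standard regularity near $\partial D$, we have $\|u^t\|_{a;\theta+1}\le C$ in $\Omega^t\cap D$ for $a=\theta+1$. If this holds for some $a$, then $\|A^t\|_{a-2;\theta-1}\le C$. Theorem \ref{GH}, applied to $\partial_{x_l}u^t$ with $b=\theta$, then gives the bound for $a+1$. This proves (iii).
\end{proof}

Finally, we check the dependence of the constants claimed at the end of Theorem \ref{T1}. The data at $t=0$ entered qualitatively in three places.

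The first is the lower bound for $w^0$ away from $K^0$, which is now assumed.

The second is the radius $r$ in Step 1. Consider any sequence of solutions obeying the stated bounds, rescaled at free boundary points with $r\to0$. By the $C^{1,1}$ estimate and the ball condition, after a rotation a subsequence converges to a function $w\in C^1$. It vanishes in $\{x_n\le0\}$ and has constant positive Laplacian in $\{x_n>0\}$. By unique continuation, $w$ is a profile. So $r$ can be chosen uniformly.

The third is the choice of $(\Z,N,r_\circ)$. By the Arzel\`a--Ascoli theorem, finitely many choices serve for all admissible $\Gamma^0$.

\end{document}
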